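\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\sch}[1]{\mathbf{#1}}
\newcommand{\Halg}{H_{\mathrm{alg}}}
\newcommand{\Hreg}{H_{\mathrm{reg}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CH}{CH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
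\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{assertion}{Assertion}

\title{\bf The optimal number of strata for stratified-algebraic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucharz and Kurdyka proved that a compact real algebraic variety $X$ has a single stratification on which all its stratified-algebraic vector bundles can be realized. We show that if $X$ is nonsingular of dimension $n$, then $\lfloor\log_2(n+2)\rfloor$ strata suffice, for real, complex and quaternionic bundles at once, and that this number is optimal for every $n$. A singular variety may need $n+1$ strata, but the logarithmic bound persists for bundles of constant rank whose Stiefel--Whitney classes are induced from algebraic classes by regular maps.

\medskip\noindent\textbf{Key words.} Real algebraic variety, stratified-algebraic vector bundle, algebraic cycle, linkage.

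\medskip\noindent\textbf{Mathematics subject classification (2020).} 14P25, 14P05, 14C25, 19A49.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec-1}

Stratified-algebraic vector bundles were introduced by Kucharz and Kurdyka \cite{KK}. Such a bundle is continuous on a real algebraic variety and algebraic on each piece of a finite partition. The number of pieces measures how far the bundle is from being algebraic. In this paper we determine how many pieces are needed.

\emph{Real algebraic varieties} are the affine real algebraic varieties of \cite{BCR}, and topological terms refer to the Euclidean topology unless the Zariski topology is named. A \emph{stratification} $\SC$ of a variety $X$ is a finite partition into Zariski locally closed subvarieties, its \emph{strata}, which may be singular or reducible. Let $\F$ be $\R$, $\CB$ or $\HB$, and put $d(\F)=\dim_\R\F$. An \emph{algebraic} $\F$-vector bundle on $X$ is an algebraic subbundle of some $X\times\F^m$. A topological subbundle of $X\times\F^m$ is \emph{$\SC$-algebraic} if it is algebraic over each stratum of $\SC$, and \emph{stratified-algebraic} if this holds for some $\SC$. A topological bundle \emph{admits a structure} of one of these types if it is topologically isomorphic to a bundle of that type. The real bundle underlying $\xi$ is denoted by $\xi_\R$. Cohomology has coefficients in $\Z/2$ unless others are shown. For $X$ compact and nonsingular, $\Halg^*(X)$ is the ring of classes dual to Zariski closed subvarieties.

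By \cite[Theorem~1.5]{KK}, every compact variety $X$ has a stratification $\SC$ such that all stratified-algebraic bundles on $X$ are isomorphic to $\SC$-algebraic ones. One stratum is not enough in general \cite[Example~1.4]{KK}. Grouping the strata by dimension shows that $\dim X+1$ are enough. The subsequent papers \cite{Ku,KK2,KZ} study which bundles admit a stratified-algebraic structure and relate them to regulous geometry, and we know of no smaller bound in the literature. Put
\[
s(n)=\lfloor\log_2(n+2)\rfloor .
\]

\begin{theorem}\label{th-main}
Every compact nonsingular real algebraic variety $X$ of dimension $n$ has a stratification $\SC$ with at most $s(n)$ strata and the following property. For each of $\F=\R$, $\CB$, $\HB$, every stratified-algebraic $\F$-vector bundle on $X$ is isomorphic, as a stratified-algebraic bundle, to an $\SC$-algebraic one.
\end{theorem}

Thus two strata suffice up to dimension $5$, three up to dimension $13$, and four up to dimension $29$. Any refinement of $\SC$ has the same property, so the strata can be made nonsingular at the cost of increasing their number. By \cite[Corollary~4.7]{KK}, it also follows that every stratified-regular map from $X$ into a Grassmannian is a uniform limit of continuous maps that are regular on the strata of $\SC$.

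The bound is attained in every dimension, already by one complex line bundle.

\begin{theorem}\label{th-sharp}
Let $\F=\CB$ or $\F=\HB$, and let $n\ge0$. There exist a compact nonsingular real algebraic variety $X$ of dimension $n$ and a stratified-algebraic $\F$-line bundle $\xi$ on $X$ such that $\xi_\R$ admits an algebraic structure, while every stratification $\SC$ for which $\xi$ admits an $\SC$-algebraic structure has at least
\[
1+\lfloor\log_2(1+n/d(\F))\rfloor
\]
strata. This number equals $s(n)$ if $\F=\CB$, and is at least $s(n)-1$ if $\F=\HB$.
\end{theorem}

For quaternionic bundles taken alone, the optimal number is therefore known to within one. We do not prove a corresponding lower bound for real bundles taken alone.

Nonsingularity cannot be dropped from Theorem~\ref{th-main}.

\begin{example}\label{ex-sing}
The curve $C=\{y^2=x^2(x-1)(2-x)\}\subseteq\R^2$ is compact and irreducible, with an isolated point $o$. On $C^n$ there is an evident stratified-algebraic bundle whose rank at a point is the number of its coordinates equal to $o$. Suppose that it admits an $\SC$-algebraic structure. Let $S_i$ be the stratum that meets the irreducible variety $V_i=C^i\times\{o\}^{n-i}$ in a nonempty Zariski open set. The rank is constant on $S_i\cap V_i$, hence equal to $n-i$. As the $V_i$ are nested, $S_0,\ldots,S_n$ are distinct. So $n+1$ is the optimal bound for arbitrary compact varieties.
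\end{example}

The logarithmic bound does extend to a large class of bundles on singular varieties. For a compact variety $X$, let $\Hreg^*(X)$ consist of the classes $\varphi^*(v)$, where $\varphi\colon X\to V$ is a regular map into a compact nonsingular variety and $v\in\Halg^*(V)$. Taking products of targets shows that this is a graded subring of $H^*(X)$. It equals $\Halg^*(X)$ if $X$ is nonsingular. Theorem~\ref{th-main} is a consequence of the next result.

\begin{theorem}\label{th-general}
Let $X$ be a compact real algebraic variety of dimension $n$, and let $s=s(n)$. There exist Zariski closed subvarieties
\[
X=X_0\supseteq X_1\supseteq\cdots\supseteq X_s=\varnothing
\]
such that the stratification $\SC=\{X_j\setminus X_{j+1}\}_{0\le j<s}$ has the following property. For each $\F$, every topological $\F$-vector bundle $\xi$ of constant rank on $X$ with $w(\xi_\R)\in\Hreg^*(X)$ admits an $\SC$-algebraic structure.
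\end{theorem}

\begin{corollary}\label{cor-apps}
Let $X$ and $\SC$ be as in Theorem~\ref{th-general}. A topological $\F$-vector bundle $\xi$ of constant rank on $X$ admits an $\SC$-algebraic structure in each of the following cases:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\xi_\R$ admits an algebraic structure;
\item $X$ is a product of compact varieties, each homotopy equivalent to a sphere of positive dimension.
\end{enumerate}
\end{corollary}

Case (a) is a quantitative counterpart of \cite[Theorem~1.7]{KK}, and is optimal by Theorem~\ref{th-sharp}. Case (b) bounds the number of strata in \cite[Theorem~1.10]{KK}, and includes the case $\F=\R$, which is left open there.

The logarithm has a geometric explanation. A subvariety of codimension $c$ can be perturbed so that a given bundle becomes algebraic on it, except at the real points through which two complex conjugate branches pass. Such points occur in codimension $2c$. The bundle can be glued along the two branches outside a set of codimension $2c+2$. Repeating the process leads to the codimensions $0,2,6,14,\ldots$, and an obstruction in the Chow ring shows that each of these steps may be forced.

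Section~\ref{sec-2} contains approximation lemmas. In Section~\ref{sec-3} we embed $X$ in a rational variety, where maps can be perturbed freely. This rests on theorems of Koll\'ar and Voisin \cite{KV} and of Banecki \cite{Ba1,Ba2}. Section~\ref{sec-4} deals with the open stratum, and Section~\ref{sec-5} with the passage from $c$ to $2c+2$. The upper bounds are proved in Section~\ref{sec-6}, and Theorem~\ref{th-sharp} in Section~\ref{sec-7}.

\section{Approximation of stratified-regular maps}\label{sec-2}

A subset $C$ of a variety is \emph{constructible} if it is a finite union of Zariski locally closed subvarieties. A map from $C$ into a variety is \emph{stratified-regular} if it is continuous and these subvarieties can be chosen so that it is regular on each of them. Such maps are closed under composition, and they pull constructible sets back to constructible sets.

\begin{lemma}\label{lem-ext}
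Let $X$ be a compact variety and $C\subseteq X$ a closed constructible set. A continuous function $u\colon X\to\R$ that is stratified-regular on $C$ is a uniform limit of stratified-regular functions equal to $u$ on $C$.
\end{lemma}

\begin{proof}
For $C$ Zariski closed this is \cite[Lemma~4.3]{KK}, a consequence of the extension theorem of Koll\'ar and Nowak \cite{KN}. In general we use induction on $\dim C$. The Zariski closure of $C$ is $C\cup V$ for some Zariski closed $V$ with $\dim V<\dim C$. By induction there is a stratified-regular $u'$, close to $u$ and equal to it on $C\cap V$. The function given by $u$ on $C$ and by $u'$ on $V$ is stratified-regular, and by Tietze's theorem it extends to a continuous function close to $u$. Now apply the Zariski closed case.
\end{proof}

The next lemma needs no compactness. The formula in its proof is a variant of one used in \cite{KN}.

\begin{lemma}\label{lem-strong}
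Let $U$ be a variety, $u\colon U\to\R$ a stratified-regular function, and $\varepsilon\colon U\to(0,\infty)$ a continuous semialgebraic function. Then $|w-u|<\varepsilon$ for some regular function $w$ on $U$.
\end{lemma}

\begin{proof}
Regard $U$ as an algebraic subset of a Euclidean space and use induction on $\dim U$. There is a polynomial function $h\ge0$ such that $hu$ is a polynomial function and $A=h^{-1}(0)$ has smaller dimension than $U$. Regular functions on $A$ extend to $U$, so by induction some regular $w_0$ on $U$ satisfies $|w_0-u|<\varepsilon$ on $A$, and hence near $A$. The function
\[
\max\{|w_0-u|-\varepsilon,\,0\}/(\varepsilon h),
\]
extended by zero on $A$, is continuous and semialgebraic. It is therefore strictly smaller than a polynomial function $P$. The function $w=(Phu+w_0)/(Ph+1)$ is regular, and $|w-u|=|w_0-u|/(Ph+1)<\varepsilon$.
\end{proof}

Newton's method turns agreement along $C$ into contact of arbitrarily high order.

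\begin{lemma}\label{lem-newton}
Let $X$ be a compact variety, $A\subseteq X$ a Zariski closed set, and $C\subseteq A$ a closed constructible set. Let $p\colon M\to B$ be a regular map between nonsingular algebraic sets $M\subseteq\R^m$ and $B\subseteq\R^N$. Let $\mu\colon X\to M$ be a continuous semialgebraic map such that $p\circ\mu$ and $\mu|_C$ are stratified-regular and $p$ is a local diffeomorphism along $\mu(X)$. If $\rho\colon X\to[0,\infty)$ is continuous and semialgebraic with $\rho^{-1}(0)\subseteq C$, then there is a stratified-regular map $y\colon X\to\R^m$, regular on $X\setminus A$, with $\|y-\mu\|\le\rho$.
\end{lemma}

\begin{proof}
Extend $p$ to a regular map $P\colon\R^m\to\R^N$, and let $G$ be a vector of generators of the ideal of $M$. Put $F(x,y)=(G(y),\,P(y)-p(\mu(x)))$. At $y=\mu(x)$ the map $F$ vanishes and its Jacobian matrix $D=D(y)$ with respect to $y$ is injective. Define
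\[
\mathcal N(x,y)=y-(D^{t}D)^{-1}D^{t}F(x,y).
\]
By Taylor's formula and compactness, there is $L>0$ such that $\mathcal N(x,y)$ is defined and
\[
\|\mathcal N(x,y)-\mu(x)\|\le L\|y-\mu(x)\|^2\quad\text{whenever}\quad L\|y-\mu(x)\|\le1.
\]
Lemma~\ref{lem-ext} gives a stratified-regular $y_0$ such that $\theta=L\|y_0-\mu\|$ vanishes on $C$ and is at most $1/2$. The maps $y_{k+1}(x)=\mathcal N(x,y_k(x))$ are stratified-regular, and $L\|y_k-\mu\|\le\theta^{2^k}$. By the \L{}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}, a power of $\theta$ is bounded by a multiple of $\rho$. Hence $\|y_k-\mu\|\le\rho/2$ for large $k$. Finally, use Lemma~\ref{lem-strong} to approximate $y_k$ on $X\setminus A$ by a regular map, with error less than $\min\{\rho/2,\dist(\cdot,A)\}$, and keep $y_k$ on $A$.
\end{proof}

An isomorphism between stratified-algebraic bundles is given by a stratified-regular matrix function that maps the fibers of the first bundle bijectively onto those of the second. We obtain such matrices as follows.

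\begin{lemma}\label{lem-iso}
Let $\zeta$ and $\zeta'$ be topologically isomorphic subbundles of trivial $\F$-vector bundles on a compact subset of a Euclidean space, and let $P'$ be the orthogonal projection onto $\zeta'$. Then $P'\circ v$ induces an isomorphism $\zeta\to\zeta'$ for some matrix $v$ of polynomial functions.
\end{lemma}

\begin{proof}
Represent an isomorphism by a continuous matrix function and apply the Weierstrass theorem.
\end{proof}

We call a stratified-algebraic bundle $\xi$ on $X$ \emph{algebraizable over} a Zariski locally closed subvariety $U$ if $\xi|_U$ is isomorphic, as a stratified-algebraic bundle, to an algebraic bundle on $U$. Requiring this kind of isomorphism, and not merely a topological one, gives control near the boundary of $U$.

\begin{proposition}\label{prop-patch}
Let $X$ be a compact variety and let $X=X_0\supseteq\cdots\supseteq X_s=\varnothing$ be Zariski closed subvarieties. If a stratified-algebraic bundle $\xi$ of constant rank is algebraizable over each stratum of $\SC=\{X_j\setminus X_{j+1}\}$, then it admits an $\SC$-algebraic structure.
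\end{proposition}

\begin{proof}
Let $f\colon X\to\G_r(\F^m)$ be the stratified-regular map into a Grassmannian that assigns to $x$ the fiber $\xi_x$. Arguing by descending induction on $j$, assume that $f$ is regular on the strata contained in $X_{j+1}$. On $U=X_j\setminus X_{j+1}$ choose an algebraic bundle $\eta$ and a stratified-regular matrix $a$ inducing an isomorphism $\eta\to\xi|_U$. Let $\kappa(x)>0$ be the least norm of the image under $a(x)$ of a unit vector of $\eta_x$. Given a small $\delta>0$, Lemma~\ref{lem-strong} yields a regular matrix $a'$ on $U$ with
\[
\|a'-a\|<\delta\,\kappa\min\{1,\dist(\cdot,X_{j+1})\}.
\]
Put $f'(x)=a'(x)(\eta_x)$ on $U$ and $f'=f$ on $X_{j+1}$. Then $f'$ is continuous on $X_j$, regular on $U$, and close to $f|_{X_j}$. It therefore extends to a continuous map on $X$ homotopic to $f$. By \cite[Theorem~4.10]{KK}, the extension can be chosen stratified-regular. By Lemma~\ref{lem-iso}, the corresponding bundle is isomorphic to $\xi$ as a stratified-algebraic bundle. Replacing $\xi$ by it preserves the hypothesis and completes the inductive step.
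\end{proof}

\section{Embeddings in rational varieties}\label{sec-3}

From now on, bold letters denote quasi-projective schemes over $\R$, and the corresponding italic letters denote their real loci. We use resolution of singularities freely. For $\sch V$ smooth, the Borel--Haefliger map $\cl\colon\CH^*(\sch V)\to H^*(V)$ sends an integral subscheme to the class of its real locus if that locus is Zariski dense in it, and to zero otherwise. It respects products, pullbacks and proper pushforwards, and takes Chern classes to Stiefel--Whitney classes \cite{BH,BW}.

\begin{proposition}\label{prop-rational}
Every compact variety $X$ can be embedded as a Zariski closed subvariety in the real locus $B$ of a smooth projective $\R$-rational variety $\sch B$, in such a way that each class of positive degree in $\Hreg^*(X)$ is the restriction of a class in $\Halg^*(B)$.
\end{proposition}

\begin{proof}
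There are finitely many classes to consider, $X$ embeds in a projective space, and we may take products of rational varieties. The irreducible components of a nonsingular variety are disjoint and can be treated one at a time, the others being mapped to a point. It is thus enough to show that, for a smooth connected projective $\sch V$, the Chow groups of positive codimension are generated by pullbacks of classes under morphisms into smooth projective $\R$-rational varieties.

By \cite[Theorem~1.6]{KV}, which holds over any field of characteristic zero, these groups are generated by the classes $\pi_*(D_1\cdots D_a)$. Here $\sch Y$ is smooth, connected and projective, $\pi\colon\sch Y\to\sch V$ is flat, and the $D_i$ are divisors. Suppose that $\pi$ has positive relative dimension. For large $l$, the global sections of $\OC(D_1)(l)$ restrict to a space of dimension greater than $\dim\sch V$ on every irreducible curve in $\sch Y(\CB)$, and the same holds for $\OC(l)$. General members of the two linear systems are therefore smooth and contain no irreducible component of any geometric fiber of $\pi$. They are equidimensional, hence flat, over $\sch V$, and their difference is linearly equivalent to $D_1$. By induction we may assume that $\pi$ is finite, of degree $k$ say. By multilinearity we may also assume that the $D_i$ are very ample.

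The $D_i$ embed $\sch Y$ in a product $\sch P$ of projective spaces, with hyperplane classes $h_i$. The fibers of $\pi$ are local complete intersections of length $k$ in $\sch P$. Finite local complete intersections are unobstructed, so they form a smooth open subscheme of $\mathrm{Hilb}^k(\sch P)$. Let $\sch H$ be the connected component of this subscheme that contains the reduced subschemes. It is birational to $\mathrm{Sym}^k\sch P$, which is $\R$-rational \cite{Ma}. Since the general fiber of $\pi$ is reduced, $\pi$ is the pullback of the universal family $\varpi\colon\sch U\to\sch H$ under a morphism $g\colon\sch V\to\sch H$. As $\varpi$ is finite and flat, base change \cite[Chapter~6]{Fu} gives
\[
\pi_*(D_1\cdots D_a)=g^*\varpi_*(h_1\cdots h_a\cap[\sch U]).
\]
It remains to extend the cycle on $\sch H$ to a smooth projective compactification.
\end{proof}

Rationality will be used only through the following property.

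\begin{lemma}\label{lem-retract}
Let $B\subseteq\R^N$ be a nonsingular rational algebraic set. There is a regular map $\Phi$ with values in $B$, defined on a Zariski open neighborhood of the diagonal of $B$ in $B\times\R^N$, such that $\Phi(x,y)=y$ whenever $\Phi(x,y)$ is defined and $y\in B$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{Ba2}, nonsingular retract rational varieties, in particular $B$, are uniformly retract rational. By \cite[Theorem~2.5]{Ba1}, such varieties have strong dominating sprays. This means that there are a regular map $\sigma$ into $B$, defined on a Zariski neighborhood of $B\times\{0\}$ in some $B\times\R^k$, and a regular map $\tau$ into $\R^k$, defined on a Zariski neighborhood of the diagonal in $B\times B$, with $\sigma(x,\tau(x,y))=y$ and $\tau(x,x)=0$. Extend $\tau$ to a Zariski open subset of $B\times\R^N$ and put $\Phi(x,y)=\sigma(x,\tau(x,y))$.
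\end{proof}

\begin{definition}\label{def-model}
Let $\sch B$ be smooth, connected and projective of dimension $b$. Let $K\subseteq B$ be a nonempty compact semialgebraic set that is the closure of its interior. A \emph{model} of $K$ is a morphism $p\colon\sch M\to\sch B$ such that
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\sch M$ is reduced and projective, $M$ is Zariski dense in $\sch M$, and $\sch M$ is smooth of dimension $b$ at every point of $M$;
\item the induced map $M\to B$ is a diffeomorphism over some neighborhood of $K$.
\end{enumerate}
We write $\lambda\colon K\to M$ for the inverse of $p$ over $K$. It is continuous and semialgebraic.
\end{definition}

Since $M$ is compact, condition (b) is stable under $C^1$-small perturbations. By an \emph{$\F$-bundle of rank $r$} on a scheme we mean a locally free sheaf with an action of $\F$ whose fibers at complex points are free $\F\otimes_\R\CB$-modules of rank $r$. On an affine neighborhood of the real locus it is a projective $\F\otimes\OC$-module. It thus defines an algebraic $\F$-vector bundle on the real locus, denoted by the same letter. An example is the tautological sheaf on the Zariski closure of $\G_r(\F^m)$ in the Grassmann scheme of $d(\F)r$-planes.

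The next result is a local form of Tognoli's theorem. The use of characteristic classes to recognize algebraic bordism classes goes back to Ischebeck and Sch\"ulting \cite{IS}.

\begin{proposition}\label{prop-model}
Let $X\subseteq B$ be as in Proposition~\ref{prop-rational}. Let $\xi_i$ be finitely many topological $\F_i$-vector bundles of constant rank on $X$ with $w((\xi_i)_\R)\in\Hreg^*(X)$. Then some neighborhood $K$ of $X$ in $B$ has a model $p\colon\sch M\to\sch B$ carrying $\F_i$-bundles $\EC_i$ such that $(\lambda^*\EC_i)|_X$ is topologically isomorphic to $\xi_i$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an open neighborhood of $X$ in $B$ that deformation retracts onto $X$. Choose a smooth map $f\colon\Omega\to Y$ into a product of Grassmannians whose restriction to $X$ classifies the $\xi_i$. The ring $H^*(Y)$ is generated by the Stiefel--Whitney classes of the tautological bundles. Hence it equals $\Halg^*(Y)$, and $f^*H^*(Y)$ consists of restrictions of algebraic classes on $B$.

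Let $\mathfrak N$ be the group of unoriented cobordism classes of proper smooth maps $h\colon V\to\Omega\times Y$, cf.\ \cite{Qu}. Each monomial $\omega$ in the Stiefel--Whitney classes gives an invariant $s_\omega(h)=h_!(\omega(TV))\in H^*(\Omega\times Y)$. Let $\mathfrak A\subseteq\mathfrak N$ consist of the restrictions of regular maps from compact nonsingular varieties into $B\times Y$. Since every closed manifold is bordant to such a variety, $\mathfrak A$ is a submodule over the unoriented bordism ring. Let $A$ be the image of $\Halg^*(B\times Y)$ in $H^*(\Omega\times Y)$. Then $s_\omega(\mathfrak A)\subseteq A$ for all $\omega$, and $s_1(\mathfrak A)=A$.

\begin{assertion}
The class $\gamma$ of the graph of $f$ belongs to $\mathfrak A$.
\end{assertion}

The class $s_\omega(\gamma)$ is the product of $\omega(TB)$ and the pullback of the diagonal class of $Y$. By the K\"unneth formula it lies in $A$. Extend a homogeneous basis of $A$ to a homogeneous basis $\{e_\alpha\}$ of $H^*(\Omega\times Y)$. By Thom's theorem there are homogeneous $\gamma_\alpha\in\mathfrak N$ with $s_1(\gamma_\alpha)=e_\alpha$, and any such classes generate $\mathfrak N$ as a module. Take $\gamma_\alpha\in\mathfrak A$ when $e_\alpha\in A$. Modulo $\mathfrak A$, the class $\gamma$ is then a sum $\sum[P_\alpha]\gamma_\alpha$ in which $e_\alpha\notin A$ and no $P_\alpha$ bounds. Suppose that the sum is not empty, and let $k$ be the least dimension of the $P_\alpha$. For every $\omega$ of degree $k$, applying $s_\omega$ gives
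\[
\sum_{\dim P_\alpha=k}\omega[P_\alpha]\,e_\alpha\in A .
\]
Hence all Stiefel--Whitney numbers of these $P_\alpha$ vanish. This contradiction proves the Assertion.

Let $V\to B\times Y$ be a regular map whose restriction represents $\gamma$. Choose a proper cobordism $W\to\Omega\times Y\times\R$ that is a product with this restriction for $t\le0$ and with the graph for $t\ge1$, where $t$ is the last coordinate. Enlarge $W$ by gluing on $V\times(-\infty,0)$. Let $\chi\colon B\to[-1,2]$ be smooth, equal to $2$ near $X$ and to $-1$ outside a compact subset of $\Omega$. For a small regular value $\delta$ of $t-\chi$ on $W$, the set $\{-2\le t\le\chi+\delta\}$ is a compact bordism over $B\times Y$. It joins $V$ to a closed manifold $V'$ that coincides with the graph of $f$ over a neighborhood of $X$.

A smooth map from a closed manifold into a nonsingular variety that is bordant to a regular map can be $C^\infty$-approximated by a regular map, after identifying its source with a suitable nonsingular variety \cite{BT}, \cite[Theorem~2.8.4]{AK}. Apply this to $V'\to B\times Y$ to obtain a regular map $M\to B\times Y$. Its first component is a diffeomorphism over a neighborhood of $X$. Finally, choose a smooth projective $\sch M$ with Zariski dense real locus $M$ to which the map extends as a morphism, and pull back the tautological bundles.
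\end{proof}

\section{Norms and vector bundles}\label{sec-4}

In this section $p\colon\sch M\to\sch B$ is a model of $K$, and $\EC$ is an $\F$-bundle of rank $r$ on $\sch M$. The variety $\sch B$ need not be rational. We descend $\EC$ to $B$ outside codimension two.

\begin{lemma}\label{lem-norm}
There exist a product $\sch P$ of $r$ projective spaces, a rational map $\nu\colon\sch B\dashrightarrow\sch P$ and a compact set $\tilde K\subseteq K\times P$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\nu$ is defined at $x\in K$, then $(x,\nu(x))\in\tilde K$.
\item Let $\theta=\bigoplus_i\F\otimes\theta_i$, where $\theta_i$ is the tautological real line bundle of the $i$th factor of $P$. The pullbacks of $\theta$ and $\lambda^*\EC$ to $\tilde K$ are topologically isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\EC$ over $M$ as a subbundle of $M\times\F^m$, and identify $\F^m$ with the space $L$ of real linear forms in $d(\F)m$ variables. The Gram--Schmidt process without normalization gives rational sections $e_1,\ldots,e_r$ of $\EC$ that are generically nonzero and pairwise orthogonal over $\F$. Over a dense open subscheme of $\sch B$, the morphism $p$ is finite \'etale of some degree $k$, and $e_i(z)\in L\otimes\CB$ is defined and nonzero at every complex point $z$. The norm
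\[
\nu_i(x)=\Bigl[\prod_{p(z)=x}e_i(z)\Bigr]
\]
is a rational map, defined over $\R$, into the projective space of forms of degree $k$. Put $\nu=(\nu_1,\ldots,\nu_r)$.

Let $\Lambda$ be the set of classes $[\ell g]$, where $\ell\in L\setminus\{0\}$ and $g$ is a nonnegative form of degree $k-1$ and of norm $1$. Up to a scalar, $\ell$ is the only real linear factor of $\ell g$ of odd multiplicity. So $([\ell],g)\mapsto[\ell g]$ is a continuous bijection from a compact space onto $\Lambda$, and hence a homeomorphism. In particular, $\kappa([\ell g])=\R\ell$ defines a line subbundle of $\Lambda\times L$, and multiplication by $g$ identifies it with the tautological bundle on $\Lambda$.

Let $\tilde K$ be the set of $(x,y_1,\ldots,y_r)\in K\times\Lambda^r$ such that the lines $\kappa(y_i)$ lie in $\EC_{\lambda(x)}$ and are pairwise orthogonal over $\F$. This set is compact and satisfies (b). For $x\in K$, all points of $p^{-1}(x)$ other than $\lambda(x)$ come in conjugate pairs. Hence, for general $x\in K$, we have $\nu_i(x)\in\Lambda$ and $\kappa(\nu_i(x))=\R e_i(\lambda(x))$. Such points are dense in $K$, so (a) follows by continuity.
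\end{proof}

\begin{corollary}\label{cor-generic}
There exist a Zariski closed set $\Sigma\subseteq B$ with $\dim\Sigma\le b-2$ and an $\F$-bundle $\FC$ of rank $r$ on $\sch B$ with the following property. Let $X$ be a compact variety, $\psi\colon X\to B$ a stratified-regular map with image in $K$, and $\xi$ a stratified-algebraic bundle topologically isomorphic to $(\lambda\circ\psi)^*\EC$. Then $\xi$ and $\psi^*\FC$ are isomorphic as stratified-algebraic bundles over every Zariski locally closed set disjoint from $\psi^{-1}(\Sigma)$.
\end{corollary}

\begin{proof}
Since $\sch B$ is smooth, the indeterminacy locus of $\nu$ has codimension at least $2$. Let $\Sigma$ be its real locus. The line bundles $\nu^*\theta_i$ extend to line bundles $\mathcal L_i$ on $\sch B$; put $\FC=\bigoplus_i\F\otimes\mathcal L_i$. Apply Lemma~\ref{lem-iso} to the pullbacks of $\theta$ and $\xi$ to the compact set $\{(x,y)\in X\times P\mid(\psi(x),y)\in\tilde K\}$, and substitute $y=\nu(\psi(x))$ in the resulting matrix.
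\end{proof}

\begin{corollary}\label{cor-exists}
If $X\subseteq K$ is a Zariski closed subvariety of $B$, then $\xi=(\lambda^*\EC)|_X$ admits a stratified-algebraic structure.
\end{corollary}

\begin{proof}
By \cite[Theorem~5.4]{KK} and induction on dimension, it suffices to find, for each Zariski closed $V\subseteq X$, a birational sequence of blowups of $V$ with nonsingular centers after which $\xi$ admits an algebraic structure. Let $V'$ be an irreducible component of a resolution of $V$. The projection $V'\times_BM\to V'$ is a regular diffeomorphism of compact nonsingular varieties, and the pullback of $\xi$ under it is algebraic. It extends to a model of $V'$, so Lemma~\ref{lem-norm} applies with both $B$ and $K$ replaced by $V'$. Blow up $V'$ until $\nu$ becomes regular. By density, the resulting variety maps into $\tilde K$. On it, $\xi$ is topologically isomorphic to the algebraic bundle pulled back from $\theta$.
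\end{proof}

\section{Linkage and nonreal points}\label{sec-5}

Throughout this section, $\sch B$, $b$ and $K$ are as in Definition~\ref{def-model}, and $\Sigma\subseteq B$ is Zariski closed with $\dim\Sigma\le b-2$. Dimensions of semialgebraic sets are real dimensions, and a negative bound means that the set is empty. Given a model $p\colon\sch M\to\sch B$ and a Zariski closed $S\subseteq M$, let $\sch S$ be the Zariski closure of $S$ in $\sch M$ and put
\[
T(S)=\{z\in\sch S(\CB)\setminus S\mid p(z)\in B\}.
\]
These nonreal points prevent $\lambda$ from being regular on $p(S)$. For $c\ge2$, we say that $S$ is \emph{$c$-generic} if
\[
\dim T(S)\le b-2c\quad\text{and}\quad
\dim\bigl(p(T(S))\cap(\Sigma\cup p(S))\bigr)\le b-2c-2 .
\]

We use general position in the following form. Let $H$ be a finite-dimensional real vector space, $A$ a semialgebraic set, and $I\subseteq A\times H$ a semialgebraic set whose fibers over $A$ have codimension at least $k$ in $H$. Then, for $v$ in a dense open subset of $H$, the fiber of $I$ over $v$ has dimension at most $\dim A-k$.

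The next proof moves a model by linkage. This method was used by Hironaka \cite{Hi} for smoothing cycles, and by Benoist \cite{Be} with control on the real locus.

\begin{proposition}\label{prop-move}
Let $p\colon\sch M\to\sch B$ be a model of $K$, and let $S\subseteq M$ be Zariski closed with $\dim S\le b-c$, where $c\ge2$. There exist a model $p'\colon\sch M'\to\sch B$ of $K$ and a morphism $q\colon\sch M'\to\sch M$ such that $q\colon M'\to M$ is a diffeomorphism, $p'\circ q^{-1}$ is arbitrarily $C^1$-close to $p$ on $M$, and the preimage $S'\subseteq M'$ of $S$ is $c$-generic.
\end{proposition}

\begin{proof}
We describe one link and then iterate. Let $\sch W=\sch M\times\sch B\times\PB^1$ with a fixed projective embedding, and let $\Gamma=\{(m,p(m),0)\}\subseteq\sch W$, with ideal sheaf $\IC$. Since $\Gamma$ is a section of the smooth projection $\sch W\to\sch M$, the sheaf $\IC/\IC^2$ is locally free of rank $b+1$. Let $\VC$ be the pullback of $T\sch B\oplus\OC$ to $\sch W$.

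Embed $B$ in $\R^N$ and let $\pi_x$ be the orthogonal projection onto $T_xB$. Choose $\delta>0$ such that $\pi_x(y-x)\ne0$ for all $x,y\in B$ with $0<\|y-x\|\le\delta$. The regular function $\vartheta(t_0:t_1)=t_0t_1/(t_0^2+t_1^2)$ on $\PB^1(\R)$ satisfies $|\vartheta|\le1/2$ and has two simple zeros, $0$ and $\infty$. Hence the regular section
\[
\sigma(m,x,t)=\bigl(\pi_x(p(m)-x),\ \vartheta(t)+\delta^{-2}\|p(m)-x\|^2\bigr)
\]
of $\VC$ over $W$ vanishes transversally, exactly where $x=p(m)$ and $t\in\{0,\infty\}$.

As $\Gamma$ is reduced with dense real locus, $\sigma$ extends to a section of $\IC\otimes\VC$ on a Zariski neighborhood of $W$ in $\sch W$. Thus $\sigma=v_0/Q$, where $Q$ is a form of some degree $l$ without zeros on $W$ and $v_0$ belongs to $H=H^0(\sch W,\IC\otimes\VC(l))$. Multiplying $v_0$ and $Q$ by a power of the sum of the squares of the coordinates, we may assume that $\IC\otimes\VC(l-2)$ is globally generated. Quadrics take independent values at any three distinct points. Consequently, for any nonreal point $z$ and any real point $z'$, the space $H$ maps onto the direct sum of the complex fiber of $\IC\otimes\VC(l)$ at $z$ and its real fiber at $z'$.

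Take a general $v\in H$ close to $v_0$. Its real zero set is the disjoint union of $\Gamma(\R)$ and a manifold $M'$ close to $\{(m,p(m),\infty)\}$, and its zero scheme is smooth of dimension $b$ at all real points. Let $\sch M'$ be the Zariski closure of $M'$, with projections $q$ to $\sch M$ and $p'$ to $\sch B$. At a point $z$ of $\Gamma$, the value of $v$ is a square matrix $dv(z)$ of size $b+1$. If this matrix is invertible, Nakayama's lemma shows that the zero scheme of $v$ equals $\Gamma$ near $z$, so $z\notin\sch M'$. This applies at all real points of $\Gamma$. Hence $M'$ is the real locus of $\sch M'$, and $p'$ is a model with the required closeness.

Since $q(\sch S')\subseteq\sch S$, we can estimate the two parts
\[
T_1=T(S')\cap\Gamma(\CB),\qquad T_2=T(S')\setminus\Gamma(\CB).
\]
A point $z$ of $T_1$ has the form $(m,p(m),0)$ with $m\in T(S)$, and satisfies $\det dv(z)=0$. This is a condition of real codimension $2$ on $v$, so
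\[
\dim T_1\le\dim T(S)-2 .
\]
A point of $T_2$ is a nonreal zero $z=(m,x,t)\notin\Gamma(\CB)$ of $v$ in $\sch S(\CB)\times B\times\PB^1(\CB)$. That set has dimension at most $2(b-c)+b+2$, and vanishing at $z$ imposes $2(b+1)$ real conditions. The same count applies with $\Sigma$ in place of $B$. Therefore
\[
\dim T_2\le b-2c,\qquad\dim(p'(T_2)\cap\Sigma)\le b-2c-2 .
\]
If moreover $x\in p'(S')$, then $v$ also vanishes at a real point $z'=(m',x,t')\notin\Gamma$ with $m'\in S$. This adds at most $b-c+1$ parameters and $b+1$ independent conditions, whence
\[
\dim(p'(T_2)\cap p'(S'))\le b-3c\le b-2c-2 .
\]

In particular, $\dim T(S')\le\max\{\dim T(S)-2,\,b-2c\}$. After finitely many links we may therefore assume that $\dim T(S)\le b-2c$. One more link then gives $\dim T_1\le b-2c-2$, and the estimates show that $S'$ is $c$-generic.
\end{proof}

We now glue a bundle along the conjugate branches.

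\begin{proposition}\label{prop-glue}
Let $p\colon\sch M\to\sch B$ be a model of $K$ and let $S\subseteq M$ be $c$-generic. Let $\EC$ and $\FC$ be $\F$-bundles of the same rank on $\sch M$ and $\sch B$, respectively. Let $\sch Z=p(\sch S)$, with its reduced structure, and let $\sch Z'\subseteq\sch Z$ be the largest open subscheme over which $\sch S\to\sch Z$ is an isomorphism. Then there exist a Zariski closed set $\Sigma'\subseteq B$ with $\dim\Sigma'\le b-2c-2$, an open subscheme $\sch Z''\subseteq\sch Z$, and an $\F$-bundle $\eta$ on $\sch Z'\cup\sch Z''$ such that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\eta$ is isomorphic to $(p|_{\sch S})_*\EC$ on $\sch Z'$, and to $\FC$ on $\sch Z''$;
\item a point of $(K\cap Z)\setminus\Sigma'$ lies in $Z'$ if it belongs to $p(S)$, and in $Z''\setminus\Sigma$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T=T(S)$, so that $Z=p(S)\cup p(T)$. For large $l$, the real global sections of $\mathcal Hom_\F(p^*\FC,\EC)(l)$ and of $\OC_{\sch M}(l)$ take arbitrary values at any nonreal point. Choose general sections $a$ and $Q$ of these two sheaves, and let $\sch D$ be the closed set where $a$ is not invertible or $Q$ vanishes. At each complex point, the noninvertible homomorphisms form a proper complex subvariety. General position thus gives $\dim(T\cap\sch D(\CB))\le b-2c-2$.

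Put $\sch Z''=\sch Z\setminus p(\sch S\cap\sch D)$. Over $\sch Z'\cap\sch Z''$, the quotient $a/Q$ is an isomorphism between the two bundles in (a). Gluing them gives $\eta$. Let $\Sigma'$ be the Zariski closure in $B$ of
\[
p(T\cap\sch D(\CB))\ \cup\ \bigl(p(T)\cap(\Sigma\cup p(S))\bigr).
\]
It has the required dimension.

Let $x\in(K\cap Z)\setminus\Sigma'$. If $x\in p(S)$, then $x\notin p(T)$, so $\lambda(x)$ is the only complex point of $\sch S$ over $x$. This fiber is reduced, because $p$ is \'etale at $\lambda(x)$. By Nakayama's lemma, the proper surjection $\sch S\to\sch Z$ is a closed immersion, hence an isomorphism, over a neighborhood of $x$. If $x\notin p(S)$, then all points of $\sch S$ over $x$ belong to $T$. None of them lies in $\sch D$, so $x\in Z''$. Also $x\notin\Sigma$, since $x\in p(T)\setminus\Sigma'$.
\end{proof}

Note that $Z'\subseteq p(S)$, and that on $K\cap Z'$ the map $\lambda$ agrees with the regular inverse of $\sch S\to\sch Z$.

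\section{Construction of the stratification}\label{sec-6}

We first apply Section~\ref{sec-5} repeatedly on $B$, in order of increasing codimension. The strata of $X$ are then built in the opposite order.

\begin{proof}[Proof of Theorem~\ref{th-general}]
For each $\F$, the bundles in question generate a subgroup of the finitely generated topological Grothendieck group $K_\F(X)$. Finitely many of them generate this subgroup. By \cite[Corollary~3.13]{KK}, a bundle admits an $\SC$-algebraic structure as soon as its class is a difference of classes of $\SC$-algebraic bundles. So it suffices to treat a finite family of bundles, taken over the three choices of $\F$. Below, $\xi$ denotes an arbitrary member of this family.

Choose $X\subseteq B\subseteq\R^N$ as in Proposition~\ref{prop-rational}, and $\Phi$ as in Lemma~\ref{lem-retract}. Proposition~\ref{prop-model} gives a neighborhood $K$ of $X$, a model $p_0\colon\sch M_0\to\sch B$ with inverse $\lambda_0$, and for each $\xi$ a bundle $\EC_0$ on $\sch M_0$ with $(\lambda_0^*\EC_0)|_X\cong\xi$. By Corollary~\ref{cor-exists}, we may assume that $\xi$ is stratified-algebraic. For each $\xi$ take $\FC$ and $\Sigma$ as in Corollary~\ref{cor-generic}, and let $\Sigma_1$ be the union of the sets $\Sigma$. We use Section~\ref{sec-5} with $\Sigma=\Sigma_1$.

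Fix $\varepsilon>0$ so small that $\Phi(x,y)$ is defined for $x\in X$ and $\|y-x\|\le2s\varepsilon$, and that every continuous map $X\to B$ within $2s\varepsilon$ of the inclusion has image in $K$ and is homotopic in $K$ to the inclusion. Put $c_j=2^{j+1}-2$. Then
\[
c_1=2,\qquad c_{j+1}=2c_j+2,\qquad c_s>n .
\]

Let $1\le j<s$, and suppose that a model $p_{j-1}$ and a Zariski closed $\Sigma_j\subseteq B$ with $\dim\Sigma_j\le b-c_j$ have been defined. Apply Proposition~\ref{prop-move} to the Zariski closure of $\lambda_{j-1}(K\cap\Sigma_j)$ in $M_{j-1}$. We obtain a model $p_j\colon\sch M_j\to\sch B$ with inverse $\lambda_j$, a morphism $q_j\colon\sch M_j\to\sch M_{j-1}$, and a $c_j$-generic set $S_j\subseteq M_j$ containing every real point that $q_j$ maps into $\lambda_{j-1}(K\cap\Sigma_j)$. We arrange that $q_j\circ\lambda_j$ is homotopic to $\lambda_{j-1}$ and that $p_{j-1}\circ q_j\circ\lambda_j$ is within $\varepsilon$ of the inclusion of $K$. Put $\EC_j=q_j^*\EC_{j-1}$, so that $\lambda_j^*\EC_j\cong\lambda_0^*\EC_0$ topologically. Apply Proposition~\ref{prop-glue} to $S_j$, $\EC_j$ and $\FC$, obtaining $Z_j$, $Z_j'$, and for each $\xi$ the data $Z_j''$, $\eta_j$ and $\Sigma'$. Let $\Sigma_{j+1}$ be the union of the sets $\Sigma'$. Its dimension is at most $b-c_{j+1}$, so the construction continues up to $\Sigma_s$.

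\begin{assertion}
There exist Zariski closed sets $\varnothing=X_s\subseteq\cdots\subseteq X_1\subseteq X$ and stratified-regular maps $\psi_j\colon X\to B$, $1\le j\le s$, such that:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\psi_j$ is within $(2(s-j)+1)\varepsilon$ of the inclusion;
\item $\psi_j$ is regular on $X\setminus X_j$, and $\psi_j^{-1}(\Sigma_j)\subseteq X_j$;
\item $\lambda_{j-1}\circ\psi_j$ is stratified-regular on $\psi_j^{-1}(\Sigma_j)$;
\item if $j<s$, then each $\xi$ is algebraizable over $X_j\setminus X_{j+1}$.
\end{enumerate}
\end{assertion}

We use descending induction on $j$. For $x\in X$, the map $a\mapsto\Phi(x,x+a)$ is a submersion on a ball about $0$ in $\R^N$ that does not depend on $x$. The pairs $(x,a)$ mapped into $\Sigma_s$ therefore form a set of dimension at most $n+N-c_s<N$. For a general small $a$, the regular map $\psi_s(x)=\Phi(x,x+a)$ avoids $\Sigma_s$. This settles the case $j=s$.

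Now let $j<s$. Write $\psi=\psi_{j+1}$ and $\mu=\lambda_j\circ\psi$, and put
\[
X_j=X_{j+1}\cup\psi^{-1}(Z_j),\qquad C=\mu^{-1}(S_j)=\psi^{-1}(p_j(S_j))\subseteq X_j .
\]
The set $X_j$ is Zariski closed because $\psi$ is regular off $X_{j+1}$. The set $C$ is closed. We claim that it is constructible and that $\mu|_C$ is stratified-regular. On the constructible set $D=\psi^{-1}(\Sigma_{j+1})$ the map $\mu$ is stratified-regular by (iii), which settles the part $C\cap D$. By Proposition~\ref{prop-glue}(b), $C\setminus D=\psi^{-1}(Z_j')\setminus D$, and there $\mu$ is the composite of $\psi$ and a regular map on $Z_j'$. Since $\mu$ is continuous, the claim follows.

We next prove (iv). By (i) and (ii), $\psi$ is regular on $U=X_j\setminus X_{j+1}$ and maps $U$ into $(K\cap Z_j)\setminus\Sigma_{j+1}$. Hence $\psi^*\eta_j$ is an algebraic bundle on $U$. The set $U\cap C=U\cap\psi^{-1}(Z_j')$ is both closed and Zariski open in $U$. We may thus construct a stratified-algebraic isomorphism $\psi^*\eta_j\to\xi|_U$ separately on $U\cap C$ and on $U\setminus C$. On the compact set $C$, the bundles $\mu^*\EC_j$ and $\xi$ are topologically isomorphic, and both have stratified-regular orthogonal projections. Lemma~\ref{lem-iso} gives an isomorphism with a stratified-regular matrix, and on $U\cap C$ we have $\psi^*\eta_j\cong\mu^*\EC_j$ algebraically. The set $U\setminus C$ is mapped by $\psi$ into $Z_j''\setminus\Sigma_1$. There $\psi^*\eta_j\cong\psi^*\FC$ algebraically, and Corollary~\ref{cor-generic} applies. This proves (iv).

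It remains to define $\psi_j$. The continuous semialgebraic map $\varphi=p_{j-1}\circ q_j\circ\mu$ is within $2(s-j)\varepsilon$ of the inclusion. So its image lies in $K$ and
\[
\lambda_{j-1}\circ\varphi=q_j\circ\mu .
\]
By the choice of $S_j$, it follows that $\varphi^{-1}(\Sigma_j)\subseteq C$. Embed $M_j$ in some $\R^m$ and extend $p_{j-1}\circ q_j$ to a regular map $P\colon\R^m\to\R^N$. Apply Lemma~\ref{lem-newton} to $p_j$, $\mu$, $C$, $A=X_j$ and
\[
\rho(x)=\delta\min\{1,\dist(\varphi(x),\Sigma_j)\},
\]
where $\delta>0$ is small. With the resulting map $y$, put
\[
\psi_j(x)=\Phi\bigl(x,P(y(x))\bigr).
\]
The map $(x,y)\mapsto\Phi(x,P(y))$ is Lipschitz in $y$ near the compact graph of $\mu$, and takes the value $\varphi(x)$ at $(x,\mu(x))$. For small $\delta$, therefore, $\psi_j$ is well defined and
\[
\|\psi_j(x)-\varphi(x)\|\le\min\{\varepsilon,\tfrac12\dist(\varphi(x),\Sigma_j)\}.
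\]
The map $\psi_j$ is stratified-regular, and regular off $X_j$. The estimate gives (i). It also shows that $\psi_j^{-1}(\Sigma_j)=\varphi^{-1}(\Sigma_j)\subseteq C$, which gives (ii), and that $\psi_j=\varphi$ on this set. There $\lambda_{j-1}\circ\psi_j=q_j\circ\mu$ is stratified-regular, which is (iii). The Assertion is proved.

Finally, $\psi_1$ is regular on $X\setminus X_1$ and maps this set into $K\setminus\Sigma_1$. By Corollary~\ref{cor-generic}, each $\xi$ is algebraizable over $X\setminus X_1$ as well. Proposition~\ref{prop-patch} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The irreducible components of $X$ are disjoint. Apply Theorem~\ref{th-general} to each of them, and let $X_j$ be the union of the $j$th terms of the resulting chains, extended by empty sets if necessary. A stratified-algebraic bundle on $X$ has constant rank on each component and has algebraic Stiefel--Whitney classes \cite[Propositions~3.1, 7.3 and~7.7]{KK}. It is therefore topologically isomorphic to an $\SC$-algebraic bundle. By Lemma~\ref{lem-iso}, the isomorphism can be taken stratified-algebraic.
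\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-apps}]
In case (a), $w(\xi_\R)$ is pulled back from a real Grassmannian by a regular map, so it lies in $\Hreg^*(X)$.

In case (b), by the K\"unneth formula it suffices to show that $\Hreg^d(V)\ne0$ for a compact variety $V$ homotopy equivalent to the $d$-sphere. Since $V$ has a nonzero fundamental class, $\dim V=d$. We use a device familiar from the theory of complete intersections. Let $\mathfrak m$ be the ideal of regular functions vanishing at a point $x$ where $V$ is nonsingular of dimension $d$, and let $a_1,\ldots,a_d\in\mathfrak m$ generate $\mathfrak m/\mathfrak m^2$. The ideal $\mathfrak m/(a_1,\ldots,a_d)$ equals its square, so it is generated by an idempotent. Thus there are regular functions $z$ and $b_i$ with
\[
\mathfrak m=(a_1,\ldots,a_d,z),\qquad z(1-z)=a_1b_1+\cdots+a_db_d .
\]
They define a regular map from $V$ into the nonsingular projective quadric with this affine equation. The preimage of the linear subspace $\{a=0,\ z=0\}$, of codimension $d$ in the quadric, is the single point $x$, and the map is transverse to the subspace there. The class of the subspace therefore pulls back to a nonzero element of $H^d(V)$.
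\end{proof}

\section{Algebraic cycles and lower bounds}\label{sec-7}

In this section $\sch X$ is smooth, projective and geometrically connected, with real locus $X\ne\varnothing$. Let $H^*_\CB(X)\subseteq H^*(X)$ be the group of restrictions to $X$ of the mod $2$ classes of complex algebraic cycles on $\sch X(\CB)$. If $Z\subseteq X$ is an irreducible Zariski closed subvariety with closure $\sch Z$, then the class of $\sch Z(\CB)$ restricts to $[Z]^2$, where $[Z]\in H^*(X)$ is the class of $Z$; see \cite{AK2} or \cite[Theorem~1.18]{BW}.

\begin{proposition}\label{prop-obstruction}
Let $Z\subseteq X$ be an irreducible Zariski closed subvariety of codimension $c$, and let $A\subsetneq Z$ be Zariski closed. Let $\xi$ be a stratified-algebraic $\CB$-vector bundle of rank $r$ on $X$ that is algebraic on $Z\setminus A$. If
\[
w_{2r}(\xi_\R)\,[Z]^2\notin H^*_\CB(X),
\]
then $A$ contains an irreducible Zariski closed subvariety $Z'$, of codimension $2c+2r$ in $X$, with $[Z']\ne0$.
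\end{proposition}

\begin{proof}
There is an open subscheme $\sch U\subseteq\sch X$ with $U=X\setminus A$ such that the orthogonal projection onto $\xi|_{Z\setminus A}$ extends to an idempotent complex matrix on $\sch Z^0=\sch Z\cap\sch U$. Its image is a globally generated bundle $\EC$ of rank $r$ on $\sch Z^0_\CB$. Let $\EC_\R$ be the underlying bundle of rank $2r$ on $\sch Z^0$. The zero scheme of a general section of $\EC$ has pure codimension $r$ or is empty, and its generic points are smooth points of $\sch Z^0_\CB$ at which the section vanishes transversally. Let $C$ be its closure in $\sch Z_\CB$.

Denote Weil restriction from $\CB$ to $\R$ by $\natural$, and let $\delta\colon\sch X\to\sch X_\CB^\natural$ be the diagonal embedding. On real points, $\delta$ is the inclusion $X\subseteq\sch X(\CB)$. Over $(\sch Z^0_\CB)^\natural$, the scheme $C^\natural$ is the zero scheme of a section of the rank $2r$ bundle $\EC^\natural$. It has the expected codimension and the section is generically transverse, so it represents the top Chern class. Since $\delta^*\EC^\natural=\EC_\R$, the refined Gysin map \cite[Chapter~6]{Fu} gives
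\[
\delta^![C^\natural]=c_{2r}(\EC_\R)\cap\delta^![\sch Z_\CB^\natural]
\quad\text{in }\CH_*(\sch Z^0).\tag{$*$}
\]
Regarded as classes on $\sch X$, the two pulled back cycles satisfy
\[
\cl(\delta^![C^\natural])\in H^*_\CB(X),\qquad\cl(\delta^![\sch Z_\CB^\natural])=[Z]^2 ,
\]
because the real loci of $C^\natural$ and $\sch Z_\CB^\natural$ are $C(\CB)$ and $\sch Z(\CB)$.

Write $\delta^![\sch Z_\CB^\natural]=\sum n_i[\sch Y_i]$ in $\CH_*(\sch Z)$, with $\sch Y_i$ integral of codimension $2c$ in $\sch X$. We choose a resolution $\pi_i\colon\tilde{\sch Y}_i\to\sch Y_i$ and a bundle $\EC_i$ of rank $2r$ on it that agrees with $\pi_i^*\EC_\R$ over $\sch U$, and with $\pi_i^*\xi_\R$ on real points. If $\sch Y_i$ meets $\sch U$, resolve the rational map into a Grassmannian given by $\EC_\R$. If it does not, but has dense real locus, resolve the rational map given by $\xi_\R$. In the remaining case take any resolution and the trivial bundle. To check the condition on real points, note that $\tilde Y_i$ is empty unless $Y_i$ is dense in $\sch Y_i$. In the latter case the two bundles coincide on a dense subset of the manifold $\tilde Y_i$, and hence everywhere, since $\xi$ is continuous.

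The class $\beta=\sum n_i\,\pi_{i*}c_{2r}(\EC_i)\in\CH^{2c+2r}(\sch X)$ satisfies $\cl(\beta)=w_{2r}(\xi_\R)[Z]^2$ by the projection formula. By $(*)$, the difference $\beta-\delta^![C^\natural]$ vanishes on $\sch U$. It is therefore represented by a cycle on $\sch X\setminus\sch U$, a scheme with real locus $A$. By hypothesis its Borel--Haefliger class is nonzero, and the real locus of a suitable component is the required $Z'$.
\end{proof}

To apply this we need varieties on which $H^*_\CB$ is small. As in \cite{BBK}, they are provided by Lefschetz-type theorems.

\begin{lemma}\label{lem-example}
Let $\F=\CB$ or $\F=\HB$, and let $k\ge1$. One can choose $\sch X$ so that $X$ is diffeomorphic to two disjoint copies of $\PB^k(\F)$, the real bundle underlying the tautological $\F$-line bundle admits an algebraic structure on $X$, and every element of $H^*_\CB(X)$ is a square.
\end{lemma}

\begin{proof}
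Put $P=\PB^k(\F)$ and $n=\dim P$. Embed $P$ in a product $G$ of two real Grassmannians, using the map $\ell\mapsto\ell_\R$ and a smooth classifying map of $TP$. Let $E'$ and $E''$ be the tautological bundles on the corresponding scheme $\sch G$, and let $\mathcal K$ be the kernel of a surjection from a trivial bundle onto $T\sch G$. Let $\sch W_0$ be the projective completion of the vector bundle $\mathcal K\oplus E''\oplus\OC^a$, and regard $G$ as its zero section. The normal bundle of $P$ in $W_0$ is stably trivial, hence trivial for large $a$.

Choose a smooth map $F_0\colon W_0\to\R^{m-1}$ that, in some neighborhood of $P$, vanishes transversally and exactly along $P$. Let $\chi\ge0$ be a smooth function equal to $0$ near $P$ and to $1$ outside that neighborhood. Put $\sch W=\sch W_0\times\PB^1$. With $\vartheta$ as in the proof of Proposition~\ref{prop-move}, the map $(F_0,\vartheta+\chi)\colon W\to\R^m$ vanishes transversally, exactly along $P\times\{0,\infty\}$. Fix a projective embedding of $\sch W$, and let $Q$ be the sum of the squares of the coordinates. Approximate the components of this map, in the $C^1$ topology, by functions $A_i/Q^{l_i}$, where $A_i$ is a real form of degree $2l_i$. We may perturb the $A_i$, and raise their degrees by multiplying by $Q$.

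Take $A_1,\ldots,A_{m-1}$ general, so that they cut out a smooth $\sch W'$ of dimension $n+1$. Let $\sch X\subseteq\sch W'$ be cut out by a very general $A_m$ of large degree. Real forms of this kind exist by Baire's theorem. Then $\sch X$ is smooth and geometrically connected, $X$ is isotopic to $P\times\{0,\infty\}$, and $E'|_X$ is the required algebraic structure.

By the Lefschetz hyperplane theorem, the restriction $H^i(\sch W(\CB);\Z)\to H^i(\sch X(\CB);\Z)$ is bijective for $i<n$ and has torsion-free cokernel for $i=n$. The rational vanishing cohomology of $\sch X$ in $\sch W'$ contains no nonzero Hodge class, by the Noether--Lefschetz argument \cite[Chapter~3]{Vo}. Indeed, it is an irreducible monodromy representation, its Hodge classes form an invariant subspace for very general $A_m$, and its $(n,0)$-part is nonzero when $\deg A_m$ is large. It follows that every class of a complex algebraic cycle in degree at most $n$ is the restriction of an integral class on $\sch W(\CB)$.

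The ring $H^*(\sch W(\CB);\Z)$ is generated by the Chern classes of bundles $E$ defined over $\R$. Modulo $2$, the class $c_i(E)$ restricts to $w_i(E)^2$ on $W$. Since the squares form a subring of $H^*(X)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
Put $d=d(\F)$ and $k=\lfloor n/d\rfloor$. The asserted bound is $1+\lfloor\log_2(k+1)\rfloor$, and for $k=0$ a trivial bundle will do. An example of dimension $dk$ gives one of dimension $n$ after multiplication by a sphere, since a stratification can be restricted to a slice. So assume that $n=dk$ with $k\ge1$.

Take $X$ as in Lemma~\ref{lem-example}. By \cite[Theorem~1.7]{KK} or Corollary~\ref{cor-apps}, its tautological $\F$-line bundle is isomorphic to a stratified-algebraic bundle $\xi$. On each connected component of $X$, the cohomology ring is $(\Z/2)[u]/(u^{k+1})$ with $u=w_d(\xi_\R)$. Thus $H^*_\CB(X)$ is concentrated in degrees divisible by $2d$.

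Suppose that $\xi$ admits an $\SC$-algebraic structure. We may then assume that $\xi$ is $\SC$-algebraic, and we regard it as a $\CB$-vector bundle of rank $d/2$. For all $j$ with $2^j\le k+1$, we construct irreducible Zariski closed subvarieties $Z_0\supseteq Z_1\supseteq\cdots$ such that $Z_j$ has codimension $(2^j-1)d$ and $[Z_j]\ne0$. Start with $Z_0=X$. Given $Z_j$, let $S_j$ be the stratum that meets it in a nonempty Zariski open set. If $2^{j+1}\le k+1$, then the class $u[Z_j]^2$ has degree $(2^{j+1}-1)d\le n$ and is therefore nonzero. Its degree is an odd multiple of $d$, so it does not lie in $H^*_\CB(X)$. Proposition~\ref{prop-obstruction}, with $A=Z_j\setminus S_j$, provides $Z_{j+1}\subseteq Z_j\setminus S_j$.

Each $Z_j$ meets $S_j$ and is disjoint from $S_0,\ldots,S_{j-1}$. The strata $S_j$ are therefore distinct, and there are $1+\lfloor\log_2(k+1)\rfloor$ of them.
\end{proof}

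\end{document}
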